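\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mtheo}{Theorem}
\renewcommand{\themtheo}{\Alph{mtheo}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\eqdef}{\stackrel{\scriptscriptstyle\rm def}{=}}
\def\bZ{\mathbb Z}\def\bR{\mathbb R}\def\bP{\mathbb P}\def\bE{\mathbb E}
\def\bC{\mathbf C}
\def\cD{\mathcal D}\def\cK{\mathcal K}\def\cU{\mathcal U}\def\cG{\mathcal G}
\def\cF{\mathcal F}\def\cH{\mathcal H}
\def\s{\mathrm s}\def\u{\mathrm u}\def\c{\mathrm c}
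\def\uu{\mathrm{uu}}\def\ss{\mathrm{ss}}\def\loc{\mathrm{loc}}

\title[Blenders of measures]{Blenders of measures\\ and robust heterodimensional cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The stable set of a blender meets every curve in an open family. We show that, in dimension three, the generic points of a single ergodic measure already have this property. This holds for an open and dense set of smooth blender-horseshoes whose legs overlap enough, and the measure depends continuously on the diffeomorphism. Consequently, open and densely, a robust heterodimensional cycle created by such a blender is a robust cycle of ergodic measures, and the measure on the other hyperbolic set can be prescribed arbitrarily. In particular, robust cycles of measures occur $C^1$-close to every heterodimensional cycle of saddles in dimension three. In this setting, this answers questions of Bonatti, D\'iaz, and Gelfert. The main step is a measure rigidity theorem for a random walk on strong unstable disks.
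\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two hyperbolic sets of different indices form a heterodimensional cycle if the unstable set of each one meets the stable set of the other. In one of these intersections the invariant manifolds are too small to be transverse. Bonatti and D\'iaz \cite{BD96} discovered that it may nevertheless be robust. The mechanism is a \emph{blender}: in dimension three, this is a horseshoe with one-dimensional stable manifolds whose stable set meets every curve of an open family $\cD$, the \emph{superposition region}.

A blender gives no control of the statistics of the connecting orbit. The intersection point is found one symbol at a time, and at each step the position of the curve dictates which symbols are available. Bonatti, D\'iaz, and Gelfert \cite{BDG} introduced a notion which demands such control. Call a point \emph{$\mu$-generic} if its forward and its backward Birkhoff averages converge to $\mu$. Two hyperbolic ergodic measures $\mu,\nu$ of different indices are related by a \emph{heterodimensional cycle} if there are $\mu$-generic points $x_1,x_2$ and $\nu$-generic points $y_1,y_2$ with
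\[
 W^\s(x_1)\cap W^\u(y_1)\neq\emptyset,\qquad W^\u(x_2)\cap W^\s(y_2)\neq\emptyset.
\]
They prove that if the cycle is \emph{rich} (see Section~\ref{s.cycles}), then the whole segment $[\mu,\nu]$ lies in the closure of the periodic measures. They construct robust cycles of measures in two special situations: Plykin attractors inside normally hyperbolic surfaces, and step skew products, perturbed only among step skew products. In both, the central coordinate can be separated from the others, and the cycle comes from intersecting two sets of full Lebesgue measure in an interval.

For blenders of diffeomorphisms no such separation is available, and the problem is left open in \cite{BDG}. It is asked there whether a robust cycle of hyperbolic sets carries a cycle, possibly rich, of ergodic measures depending continuously on the diffeomorphism (Question~2). As a first step, it is asked whether a blender-horseshoe supports an ergodic measure such that the stable manifolds of its generic points meet \emph{almost every} leaf of any absolutely continuous foliation by curves of $\cD$ (Question~4).

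We obtain this property for \emph{every} curve of $\cD$. We call a blender-horseshoe \emph{branching} if every curve of $\cD$ has an iterate at which both symbols are available (Definition~\ref{d.branching}). This is a $C^1$-open condition. It holds for the usual affine blenders when the central multiplier is less than the golden ratio.

\begin{mtheo}[Blenders of measures]\label{t.A}
Let $f_0$ be a $C^2$ diffeomorphism of a closed three-manifold $M$ with a branching blender-horseshoe $\Gamma$. There are a $C^2$-neighborhood $\cU$ of $f_0$, an integer $r_0$, and a $C^{r_0}$-open set $\cG\subset\cU\cap\Diff^{r_0}(M)$ with the following properties.
\begin{enumerate}[leftmargin=0.8cm]
\item $\cG\cap\Diff^r(M)$ is $C^r$-dense in $\cU\cap\Diff^r(M)$ for every $r_0\le r\le\infty$.
\item Every $f\in\cG$ has an ergodic measure $\mu_f$ on the continuation $\Gamma_f$ such that every disk of the superposition region meets the local stable manifold of a $\mu_f$-generic point of $\Gamma_f$.
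\item The map $f\mapsto\mu_f$ is weak$\ast$ continuous on $\cG$.
\end{enumerate}
\end{mtheo}

Since no disk is excluded, the second measure of a cycle needs no regularity at all. We say that $\Gamma$ and a basic set $\Lambda^-$ with two-dimensional stable bundle form a \emph{blender cycle} if $W^\u(\Lambda^-)$ contains a disk of $\cD$ inside one unstable manifold and $W^\u(\Gamma)$ has a transverse intersection with $W^\s(\Lambda^-)$. This $C^1$-open configuration is the standard source of robust cycles.

\begin{mtheo}[From cycles of sets to cycles of measures]\label{t.B}
Let $f\in\cG$ and assume that $\Gamma_f$ and $\Lambda^-$ form a blender cycle. Then $\mu_f$ is related by a heterodimensional cycle to every ergodic measure $\nu$ supported on $\Lambda^-$. If the blender cycle is partially hyperbolic (Definition~\ref{d.ph}), then all these cycles are rich, and all the segments $[\nu,\mu_f]$ lie in the closure of the periodic measures.
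\end{mtheo}

The measure $\nu$ is continued to nearby diffeomorphisms by structural stability. Thus each of these cycles is $C^{r_0}$-\emph{robust}: both measures vary continuously on a $C^{r_0}$-neighborhood and remain related by a cycle. Even a periodic measure can take part in a robust cycle of ergodic measures. Together with \cite{BD08}, this gives the following.

\begin{mtheo}\label{t.C}
Every diffeomorphism of a closed three-manifold with a heterodimensional cycle between two saddles is a $C^1$-limit of $C^\infty$ diffeomorphisms, each having a heterodimensional cycle of ergodic measures that is $C^r$-robust for some finite $r$.
\end{mtheo}

Let us describe the proof of Theorem~\ref{t.A}. We choose the symbols at random among the available ones, which defines a Markov chain on a compact space of disks. If this chain has only one stationary measure, then it equidistributes from every initial disk. Uniqueness can fail for step skew products, for arithmetic reasons. We prove it when the stable direction does not vary smoothly along strong unstable disks. So the irregularity of the strong foliations, which is the difficulty pointed out in \cite{BDG}, is what makes the result true. This non-integrability implies that the future of the walk remembers its past. On the other hand, Hochman's inverse theorem \cite{Hoc} shows that the walk forgets its past unless the stationary measure has full dimension in the central direction. Finally, full dimension implies uniqueness.

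We now discuss related work. Bonatti and Zhang \cite{BZ} associate to a blender-horseshoe in a suitable cycle with a saddle an invariant measure on the blender that is joined to the periodic one by a segment of limits of periodic measures. That measure is not claimed to be ergodic, and no connection between generic points is obtained. Our rigidity theorem is analogous to the theorem of Brown and Rodriguez Hertz \cite{BRH} on stationary measures of surface diffeomorphisms and to results on $u$-Gibbs measures \cite{Katz,ALOS,EPZ}, all proved by drift arguments. Here the conditional measures live on Cantor sets which change from leaf to leaf, and the method is different. The use of the inverse theorem after linearization follows \cite{Hoc,HS,BHR}; see also \cite{RS,LPTX} for nonlinear settings. The non-integrability condition is modeled on the templates of \cite{Tsu18,EPZ}. Proving density by many independent local perturbations is an idea from \cite{MY,Tsu01}, used for blenders in \cite{MS}.

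Theorem~\ref{t.A} fails if one drops branching or takes $\cG$ to be all of $\cU\cap\Diff^{r_0}(M)$, see Section~\ref{s.examples}. We do not treat higher dimensions, nor robust cycles that do not come from a branching blender. The integer $r_0$ depends on the blender and may be large. The measure we construct has entropy larger than its central exponent, which suggests the following.

\begin{question}
For $f\in\cG$, does item (2) of Theorem~\ref{t.A} hold for every ergodic measure on $\Gamma_f$ whose entropy exceeds its central exponent?
\end{question}

The random walk is defined in Section~\ref{s.walk}, where Theorem~\ref{t.A} is reduced to two statements. Sections~\ref{s.nonint} and~\ref{s.dense} study non-integrability. Sections~\ref{s.entropy} and~\ref{s.unique} prove the rigidity theorem. Theorems~\ref{t.B} and~\ref{t.C} are deduced in Section~\ref{s.cycles}, and Section~\ref{s.examples} contains examples.

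\section{Random walks on the disks of a blender}\label{s.walk}

\subsection{Blender-horseshoes}

We recall the features of a ($\mathrm{cu}$-)blender-horseshoe \cite[Section~3]{BD12} that we use. Let $\bC=[-1,1]^3$ be a cube in a chart, with coordinates $(x,t,y)$.
\begin{itemize}[leftmargin=1cm]
\item[(B1)] The set $f(\bC)\cap(\bR^2\times[-1,1])$ has two components $f(H_0)$ and $f(H_1)$. There are strictly invariant cone fields: a stable one around the $x$-axis, an unstable one around the $(t,y)$-plane, and a strong unstable one around the $y$-axis. The maximal invariant set $\Gamma$ of $\bC$ is a horseshoe in the interior of $\bC$, coded by $\{0,1\}^\bZ$. It has a dominated splitting into lines $E^\s\oplus E^\c\oplus E^\uu$, where $E^\c$ is expanded and its orientation is preserved. Local stable manifolds are graphs over $x$ and local unstable manifolds are graphs over $(t,y)$.
\end{itemize}
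A \emph{disk} is a Lipschitz graph over $y\in[-1,1]$, contained in $\bC$ and tangent to the closed strong unstable cone field. Disks form a compact space for the $C^0$ distance. The \emph{children} of a disk $D$ are the graphs $f_a(D)\eqdef f(D\cap H_a)$, $a=0,1$.
\begin{itemize}[leftmargin=1cm]
\item[(B2)] No disk meets both local stable manifolds of the fixed points $P_0\in H_0$ and $P_1\in H_1$. The \emph{superposition region} $\cD$ consists of the disks that pass, in the $t$-direction, strictly to the right of $W^\s_\loc(P_0)$ and strictly to the left of $W^\s_\loc(P_1)$. Disks in its closure avoid the faces $t=\pm1$.
\item[(B3)] Every disk of $\cD$ has a child in $\cD$.
\end{itemize}
We also allow $f|_{H_a}$ to be the first return map to $\bC$ of the diffeomorphism under study. Nothing below is affected by this.

\begin{definition}[Branching]\label{d.branching}
The blender-horseshoe is \emph{branching} if from every disk of $\cD$ one can reach, by passing to children in $\cD$, a disk both of whose children are in $\cD$.
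\end{definition}

Given a disk $D$ and symbols $\omega_0\omega_1\ldots$, we write $D_0=D$ and $D_{j+1}=f_{\omega_j}(D_j)$. The letters $C,c>0$ denote constants which may change from line to line, and $\theta\in(0,1)$ is a fixed constant close to $1$.

\begin{lemma}[Height]\label{l.height}
There are $\lambda>1$, a small $\varepsilon_0>0$, and a Lipschitz function $\eta$ on disks, vanishing outside $\cD$ and comparable on $\cD$ to the distance to $W^\s_\loc(P_0)\cup W^\s_\loc(P_1)$, such that
\[
 \max_a\eta(f_aD)\ge\min\{\lambda\eta(D),\varepsilon_0\}\quad\text{for all }D\in\cD.
\]
If $\eta(D)\le\varepsilon_0$ and $D$ is near $W^\s_\loc(P_a)$, then $\eta(f_aD)\ge\lambda\eta(D)$.
\end{lemma}

\begin{proof}
Let $d_a(D)=\dist(D,W^\s_\loc(P_a))$. There is $J$ with $d_a(f_a^JD)\ge2d_a(D)$ whenever $d_a(D)$ is small. For such $D$ put $\eta_a(D)=\max_{0\le j<J}\lambda^{-j}d_a(f_a^jD)$, where $\lambda=2^{1/J}$. Then $\eta_a(f_aD)\ge\lambda\eta_a(D)$. On $\cD$, let $\eta$ be the minimum of $\eta_0$, $\eta_1$, and a small constant. For disks whose height is not small, use (B3) and compactness.
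\end{proof}

A disk is \emph{central} if $\eta(D)\ge\varepsilon_0$. From now on the blender is branching. By compactness there are $N_0$ and $\varepsilon_1\in(0,\varepsilon_0]$ such that
\begin{equation}\label{e.branch}
\parbox{0.8\textwidth}{every central disk has two different words of length $N_0$ along which the height stays at least $\varepsilon_1$ and which end at central disks.}
\end{equation}
We choose the $C^2$-neighborhood $\cU$ so that these constants, and those in Remark~\ref{r.standard} below, are uniform on $\cU$. The function $\eta$ depends continuously on $f$.

\subsection{Limit disks}

Each past $\pi=(\omega_j)_{j<0}$ determines a local unstable manifold, which is foliated by strong unstable leaves. Let $D(\pi,X)$ be the leaf through the point with $y=0$ and $t=X$. It belongs to $\cD$ exactly when $X$ is in an open interval $I_\pi$, and its height is comparable to the distance from $X$ to $\partial I_\pi$. We call these leaves \emph{limit disks}. For a word $w$ of length $n$ and $D=D(\pi,X)$ we write
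\[
 D_n=D(\pi w,X_n),\qquad X_n=T_{\pi,w}(X).
\]
The map $T_{\pi,w}$ is considered on the interval where $D_0,\ldots,D_n\in\cD$.

\begin{remark}[Standard estimates]\label{r.standard}
We use the following consequences of hyperbolicity, domination, and the fact that the strong unstable foliation has codimension one in the unstable manifolds (see \cite{HPS}).
\begin{enumerate}[leftmargin=0.8cm]
\item If $\pi,\pi'$ share their last $i$ symbols, then $\dist(D(\pi,X),D(\pi',X'))\le C(|X-X'|+\theta^i)$. If they do not, then their unstable manifolds are at least $C^{-i}$ apart. Limit disks depend H\"older continuously on the diffeomorphism.
\item For a symbol $a$, both $T_{\pi,a}(X)$ and $\log T'_{\pi,a}(X)$ are H\"older in $(\pi,X)$, and $T'_{\pi,w}\ge c\,\theta^{-|w|}$. Hence the maps $T_{\pi,w}$ have bounded distortion, and the distortion tends to $1$ on intervals whose image is small.
\item If two limit disks stay in $\cD$ along the same word of length $\ell$, then $\dist(D_j,D'_j)\le C(\theta^j+\theta^{\ell-j})$.
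\item Suppose that $D(\pi,X)$ has height at least $\delta$ along $w$ and that $\pi,\pi'$ share their last $i$ symbols, with $i$ large in terms of $\delta$. Define $X'$ by $T_{\pi',w}(X')=T_{\pi,w}(X)$. By (1) and (2), $\dist(D_j,D'_j)\le C\theta^{i+j}$ and $dX'/dX\in[\frac12,2]$.
\item If $f$ is $C^r$, then local unstable manifolds and limit disks are bounded in $C^r$, locally uniformly in $f$.
\end{enumerate}
\end{remark}

\subsection{The walk and the non-integrability condition}

Fix $\varepsilon>0$ much smaller than $\varepsilon_1$, the same for all $f\in\cU$. The precise requirement appears in Lemma~\ref{l.connect}. On the compact set $\cK\eqdef\{\eta\ge\varepsilon\}$ define the Lipschitz functions
\[
 p_a(D)\eqdef\frac{(\eta(f_aD)-\varepsilon)^+}{(\eta(f_0D)-\varepsilon)^++(\eta(f_1D)-\varepsilon)^+},\qquad a=0,1.
\]
The denominator is bounded away from zero by Lemma~\ref{l.height}. The \emph{walk} is the Markov chain on $\cK$ that moves from $D$ to $f_aD$ with probability $p_a(D)$. Let $\bP_D$ be the law of its future $(\omega_j)_{j\ge0}$, and let $p_w(D)$ be the probability of the word $w$. A finite or infinite word is \emph{admissible} for $D$ if $\eta(D_j)>\varepsilon$ for all $j\ge1$, and \emph{strongly admissible} if $\eta(D_j)>2\varepsilon$ for all $j\ge1$. For a central limit disk $D$, let $\Gamma_D$ be the set of points of $D\cap\Gamma$ whose future is strongly admissible.

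Let $D$ be a limit disk inside the unstable manifold $\{x=x_\pi(t,y)\}$, and let $t_D(y)$ be its $t$-coordinate. The \emph{coordinates adapted to $D$} are
\[
 (\widetilde x,\widetilde t,y)\eqdef(x-x_\pi(t,y),\,t-t_D(y),\,y).
\]
In them $D$ is the $y$-axis. A function $\psi(y)$ defines the plane field along $D$ spanned by $\partial_y$ and $\partial_{\widetilde x}+\psi\,\partial_{\widetilde t}$. We call $\psi$ its \emph{slope}. For $z\in D\cap\Gamma$, let $b(z)$ be the slope of the plane $E^\s(z)\oplus E^\uu(z)$. It is bounded and depends continuously on $z$ and $f$.

Take $A_0$, uniform on $\cU$, larger than the Lipschitz constant of the action of $f$ on the bundle of tangent planes and larger than the ratio $|B_1/A|$ in \eqref{e.adapted} below. Fix $k\ge2$ with
\begin{equation}\label{e.k}
 A_0\theta^k<\tfrac12,\qquad\text{and let}\qquad r_0\eqdef k+1.
\end{equation}
We write $\|\psi\|$ for the $C^{k-1,1}$ norm on $[-1,1]$.

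\begin{definition}[Non-integrability]\label{d.nonint}
A pair $(D,\psi)$ is \emph{integrable} if $D$ is a central limit disk, $\|\psi\|<\infty$, and $\psi=b$ on $\Gamma_D$. The set $\cG$ consists of the diffeomorphisms in $\cU\cap\Diff^{r_0}(M)$ having no integrable pair.
\end{definition}

\begin{theorem}\label{t.generic}
The set $\cG$ is $C^{r_0}$-open and satisfies item (1) of Theorem~\ref{t.A}.
\end{theorem}

\begin{theorem}[Rigidity]\label{t.rigid}
For every $f\in\cG$ the walk has a unique stationary probability measure.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t.A}]
Let $m$ be the stationary measure. Being unique, it is ergodic. Hence the measure $\mu_f$ on $\Gamma_f\simeq\{0,1\}^\bZ$ which gives mass $\int p_w\,dm$ to the cylinder $[w]$ is ergodic.

By Breiman's theorem \cite{Bre}, a Feller chain on a compact space with a unique stationary measure equidistributes almost surely, from every initial state. By the law of large numbers for bounded martingale differences, the frequency of a word $w$ in $\omega$ is almost surely the limit average of $p_w(D_j)$. Thus, for every $D\in\cK$, $\bP_D$-almost every future is generic for $\mu_f$. The point of $D$ with this future lies in the local stable manifold of any point of $\Gamma_f$ with the same future, and we may give the latter a generic past. By Lemma~\ref{l.height}, every disk of $\cD$ has a descendant in $\cK$. This proves (2).

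The transition probabilities and the maps $f_a$ depend continuously on $f$. So limits of stationary measures are stationary, and (3) follows from uniqueness and the continuity of the coding.
\end{proof}

\section{Consequences of non-integrability}\label{s.nonint}

In this section $f\in\cU$ is of class $C^{k+1}$. We prove that $\cG$ is open and that, for $f\in\cG$, different disks rarely share a long future.

\subsection{Evolution of slopes}

In the coordinates adapted to $D$ and to $f_aD$, the map $f$ preserves $\{\widetilde x=0\}$ and the $y$-axis. Near $D$ it therefore has the form
\begin{equation}\label{e.adapted}
 (\widetilde x,\widetilde t,y)\mapsto(\widetilde xA,\ \widetilde tB_1+\widetilde xB_2,\ Y),
\end{equation}
where the functions $A^{\pm1},B_1,B_2,Y$ are bounded in $C^k$.

Consider a plane field along $D$ with slope $\psi_0$ and a word along which $D$ stays in $\cD$. The slopes of the iterated fields satisfy
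\begin{equation}\label{e.recursion}
 \psi_{j+1}=a_j\cdot(\psi_j\circ G_j)+\beta_j.
\end{equation}
Here $a_j=B_1/A$ and $\beta_j=B_2/A$ are evaluated along $D_j$, and $G_j\colon[-1,1]\to[-1,1]$ expresses $f^{-1}\colon D_{j+1}\to D_j$ in the coordinate $y$.

The same recursion arises in a second way. Let $D'_j$ be limit disks following the same word, close to $D_j$ and on other unstable manifolds. In the coordinates adapted to $D_j$, write $D'_j$ as the graph $(\xi_j(y),\tau_j(y),y)$. Then $\psi_j\eqdef\tau_j/\xi_j$ satisfies \eqref{e.recursion}, with $a_j,\beta_j,G_j$ now taken along $D'_j$.

In both cases $a_j^{\pm1},\beta_j,G_j$ are bounded in $C^k$, $|a_j|\le A_0$, $|G_j'|\ge c$, and compositions of $i$ consecutive maps $G_j$ have derivative at most $C\theta^i$.

By \eqref{e.branch}, each central limit disk has $k$ strongly admissible words of a common bounded length. We fix such words and call their cylinders in $D\cap\Gamma$ the \emph{test cylinders}. Their mutual distances are bounded below.

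\begin{lemma}\label{l.slopes}
There is $L$, locally uniform in the $C^{k+1}$ topology, with the following property. In either of the two cases, if $D_n$ is central and $|\psi_n-b|\le1$ at some point of each test cylinder of $D_n$, then
\[
 \|\psi_n\|\le L(1+2^{-n}\|\psi_0\|).
\]
\end{lemma}

\begin{proof}
Let $W_0=1$ and $W_{j+1}=\gamma_j^{-1}a_j\cdot(W_j\circ G_j)$, with the constant $\gamma_j$ chosen so that $W_{j+1}(0)=1$. Let $\varphi_j$ be $G_0\circ\cdots\circ G_{j-1}$ followed by the affine map that makes $\varphi_j(0)=0$ and $\varphi_j'(0)=1$. The derivatives of order at most $k$ of compositions of the $G_j$ decay exponentially. Hence $\log W_j$ is bounded in $C^k$ and $\log\varphi_j'$ is bounded in $C^{k-1}$.

The functions $\widehat\psi_j=(\psi_j/W_j)\circ\varphi_j^{-1}$ satisfy
\[
 \widehat\psi_{j+1}=\gamma_j\,\widehat\psi_j\circ\widehat G_j+\widehat\beta_j,
\]
with $\widehat G_j$ affine and $\widehat\beta_j$ bounded in $C^k$. A product of $i$ consecutive numbers $|\gamma_j|\,|\widehat G_j'|^k$ is at most $C(A_0\theta^k)^i\le C2^{-i}$. Thus the Lipschitz constant of $\widehat\psi_n^{(k-1)}$ is at most $C(1+2^{-n}\|\psi_0\|)$. By hypothesis $\widehat\psi_n$ is bounded at $k$ separated points, so Lagrange interpolation bounds the lower derivatives.
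\end{proof}

\begin{corollary}\label{c.open}
If $f\notin\cG$, then it has an integrable pair with $\|\psi\|\le2L$. The set $\cG$ is $C^{r_0}$-open.
\end{corollary}

\begin{proof}
Iterate an integrable pair along a word of central disks. The iterates are integrable, because $E^\s\oplus E^\uu$ is invariant. Lemma~\ref{l.slopes} gives the first assertion.

Let $f_i\to f$ with $f_i\notin\cG$. Take integrable pairs $(D^i,\psi^i)$ with $\|\psi^i\|\le2L$ and a limit $(D,\psi)$ of a subsequence. A finite strongly admissible word for $D$ is strongly admissible for $D^i$ when $i$ is large, and by Lemma~\ref{l.height} it extends to an infinite one. So each point of $\Gamma_D$ is a limit of points of $\Gamma_{D^i}$, and $(D,\psi)$ is integrable.
\end{proof}

\subsection{Separation of futures}

\begin{proposition}\label{p.separation}
Let $f\in\cG$. There is an integer $K$ such that, for every large $n$ and all limit disks $D,D'\in\cK$ whose pasts differ in the last $n$ symbols,
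\[
 \bP_D\{\omega\colon\omega_0\ldots\omega_{Kn-1}\text{ is admissible for }D'\}\le4^{-n}.
\]
\end{proposition}

\begin{proof}
By Definition~\ref{d.nonint} and compactness, there are $\delta\in(0,1)$ and $N$ with the following property. For every central limit disk and every $\psi$ with $\|\psi\|\le2L$, there is a strongly admissible word of length $N$ on whose cylinder $|\psi-b|>\delta$.

We choose large constants $K_1<K_2<K$, in this order. Let $S$ be the set of futures that are admissible for $D$ and whose first $Kn$ symbols are admissible for $D'$. Take $\omega\in S$. By Remark~\ref{r.standard}, the disks $D_j,D'_j$ are $C\theta^n$-close for $n\le j\le K_2n$. Being bounded in $C^2$, they are also $C^1$-close. Moreover $|\xi_j|\ge C^{-(n+j)}$.

In particular $\|\psi_n\|$ and the Lipschitz constant of $\log|\xi_n|$ are at most $C^n$. Take $K_1$ so large that $2^{-(j-n)}\|\psi_n\|\le1$ for $j\ge K_1n$. Since $\xi_{j+1}=A\cdot(\xi_j\circ G_j)$, we may also assume that $\log|\xi_j|$ has bounded Lipschitz constant for $K_1n\le j\le K_2n$.

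Let $z_j=(0,0,y_j)$ be the point of $D_j\cap\Gamma$ with future $\omega_j\omega_{j+1}\ldots$. We claim that
\begin{equation}\label{e.close}
 |\psi_j(y_j)-b(z_j)|<\delta\qquad\text{for }K_1n\le j\le K_2n.
\end{equation}
Indeed, $D'_j$ contains a point with the same next $Kn-j$ symbols as $z_j$. This point, say with coordinate $y'$, is within $C\theta^{Kn-j}$ of $W^\s_\loc(z_j)$. For $K$ large this distance is less than $\min\xi_j^2$. The stable manifold has the form
\[
 \widetilde x\mapsto\big(\widetilde x,\ b(z_j)\widetilde x+O(\widetilde x^2),\ y_j+O(\widetilde x)\big).
\]
Hence $y'-y_j=O(\xi_j)$ and $\tau_j(y')=b(z_j)\xi_j(y')+O(\xi_j^2)$. As $\tau_j'$ and $\xi_j'$ tend to zero uniformly when $n\to\infty$, we get \eqref{e.close}.

Now consider a word of length $j$ which is a prefix of an element of $S$, where $K_1n\le j\le K_2n-C$. We show that it has an extension of bounded length, with conditional probability bounded below, which is not such a prefix. First extend it, using Lemma~\ref{l.height}, to reach a central disk $D_i$. If it is still a prefix, then $\psi_i$ is defined and depends only on the word chosen so far. If $|\psi_i-b|>1$ on a whole test cylinder, append the corresponding word. Otherwise $\|\psi_i\|\le2L$ by Lemma~\ref{l.slopes}, and we append the word of length $N$ from the first paragraph. In both cases \eqref{e.close} shows that the result is not a prefix of an element of $S$.

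Therefore $\bP_D(S)\le C(1-c)^{(K_2-K_1)n}$, with $c$ independent of $K_1,K_2,K$. It remains to take $K_2$ large.
\end{proof}

\section{Density of non-integrability}\label{s.dense}

We complete the proof of Theorem~\ref{t.generic}. It suffices to approximate a $C^\infty$ diffeomorphism $f\in\cU$ by $C^\infty$ elements of $\cG$ in the $C^r$ topology, for each finite $r\ge r_0$. We choose large integers $N_1,R,R'$, in this order, and then let $N\to\infty$. Put
\[
 \sigma\eqdef2^{-RN},\qquad\rho\eqdef\theta^N\sigma,\qquad n\eqdef R'N,
\]
with $R'$ so large that $2^{-n}+\theta^n\le\rho$.

\subsection{The perturbations}

Split $\Gamma$ into the pieces $Z$ given by the symbols $\omega_{-N}\ldots\omega_{N-1}$. They have diameter at most $C\theta^N$, and their $3d$-neighborhoods are disjoint for some $d=C^{-N}\le\theta^N$. For each piece choose a point $z_Z\in Z$, a unit vector $e_Z\in E^\c(z_Z)$, and a unit linear form $\ell_Z$ with kernel $(E^\c\oplus E^\uu)(z_Z)$.

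Let $\kappa=(\kappa_s)_{s\in\{0,1\}^N}$ be independent random variables, uniform in $[-\sigma,\sigma]$. On the $2d$-neighborhood of a piece $Z$ with $\omega_0\ldots\omega_{N-1}=s$, let
\[
 h_\kappa(z)\eqdef z+\kappa_s\,\ell_Z(z-z_Z)\,e_Z,
\]
and cut this map off to the identity inside the $3d$-neighborhood. Let $g_\kappa\eqdef f\circ h_\kappa$. If $R$ is large, then $g_\kappa\to f$ in $C^r$ as $N\to\infty$, uniformly in $\kappa$. Note that $h_\kappa$ changes derivatives near $\Gamma$ by an amount of order $\sigma$ but moves points by at most $C\rho\ll\sigma$.

Call $\kappa$ \emph{bad} if $g_\kappa\notin\cG$. We prove that the probability of this event tends to zero.

\subsection{Records of bad parameters}

Let $\kappa$ be bad. Take an integrable pair as in Corollary~\ref{c.open} and iterate it along a word $u$ of length $n$ made of central disks. We get an integrable pair $(D,\psi)$, and $\|\psi\|\le2L$ by Lemma~\ref{l.slopes}. We view each pair as a curve, parametrized by $y$, in the bundle of tangent planes.

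The part of the initial curve that is mapped onto the final one has length at most $C\theta^n$. On an interval of this size the curve is $C\theta^{kn}$-close to a polynomial of degree less than $k$. The \emph{record} of $\kappa$ consists of
\begin{itemize}[leftmargin=0.8cm]
\item the word $u$ and the coordinate $X$ of $D$ rounded to precision $2^{-n}$;
\item an interval of length $C\theta^n$ containing that part, and such a polynomial, with endpoints and coefficients in a fixed grid of mesh $\theta^{kn}$.
\end{itemize}
There are $2^{O(N)}$ records. Fix one of them.

By Remark~\ref{r.standard}(1), the disks $D$ of all parameters with this record are within $\sigma^c$ of each other. Apply \eqref{e.branch} to one of them. If $R$ is large, we obtain words of length $N+N_1$, with at least $2^{cN}$ different prefixes of length $N$, along which all these disks have height at least $\varepsilon_1/2$.

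A \emph{window} is a subword of length $N$. Among the words just obtained we select $w_1,\ldots,w_{N^2}$ so that the first window $s_i$ of $w_i$ occurs only once in $uw_i$ and does not occur in $uw_{i'}$ for $i'<i$. This is possible. An earlier occurrence in $uw_i$ at a given position determines $s_i$, and a later one makes $s_i$ periodic with period at most $N_1$. So at each stage only polynomially many prefixes are forbidden.

\begin{lemma}\label{l.oneparam}
Let $\kappa,\kappa'$ be bad parameters with the fixed record. If they agree on all windows of $uw_i$ other than $s_i$, then $|\kappa_{s_i}-\kappa'_{s_i}|\le\sigma$.
\end{lemma}

\begin{proof}
Write $g,g'$ for the two maps and $(D,\psi),(D',\psi')$ for their final pairs. The constants $C,c$ in this proof do not depend on $N_1$ or $N$.

\smallskip\noindent\emph{The two curves are close.}
Let $z'\in\Gamma_{D'}$ have a future beginning with $w_i$. Near its previous $n$ iterates, the maps $g$ and $g'$ coincide. The initial curves are $C\theta^{kn}$-close. By \eqref{e.k}, the point $z'$, together with its plane $E^\s\oplus E^\uu$ for $g'$, is within $C2^{-n}\le C\rho$ of the curve $(D,\psi)$. The same holds with the roles exchanged.

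\smallskip\noindent\emph{Choice of two points.}
Take $z\in\Gamma_D$ whose future begins with $w_i$ and has heights at least $\varepsilon_1/2$. Let $\widehat z\in\Gamma_{g'}$ have the past of $D'$ and the future of $z$. By Lipschitz shadowing,
\[
 \dist(g^jz,g'^j\widehat z)\le C\rho\quad\text{for all }j\ge0.
\]
By the previous step, $\widehat z$ is within $C\rho$ of $D'$, on the same unstable manifold.

Let $\lambda_j$ be the central expansion of $g'^j$ at $\widehat z$, and let $J$ be the first time with $\rho\lambda_J\ge c$, for a small $c$. Up to time $J$ the iterates of $D'$ stay close to the leaves of the orbit of $\widehat z$. So the first $J$ symbols of $\widehat z$ are strongly admissible for $D'$. Extend them to the future of a point $z'\in\Gamma_{D'}$. For $R$ large, $J\ge N+N_1$. Backward iteration contracts unstable manifolds at least at the central rate. Hence
\begin{equation}\label{e.orbits}
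 \dist(g^jz,g'^jz')\le C\rho+C\lambda_j/\lambda_J\le C\rho\lambda_j\quad\text{for }0\le j\le J.
\end{equation}

\smallskip\noindent\emph{Comparison of stable directions.}
Near $E^\s$, the action on lines of the backward iterate from time $j$ to time $1$ contracts by a factor at most $C\theta^j/\lambda_j$. Along the two orbits the derivatives of $g$ and $g'$ coincide at times $1,\ldots,N_1$ and differ by at most $C\sigma$ afterwards. Summing the errors and using \eqref{e.orbits}, we get
\[
 \angle\big(E^\s_g(gz),E^\s_{g'}(g'z')\big)
 \le C\sum_{j\le J}\frac{\theta^j}{\lambda_j}\rho\lambda_j+C\sum_{j>N_1}\theta^j\sigma+\frac{C}{\lambda_J}
 \le C(\rho+\theta^{N_1}\sigma).
\]
At time $0$ the derivatives differ by the shear $\mathrm{id}+(\kappa'_{s_i}-\kappa_{s_i})e_Z\otimes\ell_Z$, which moves $E^\s$ transversely to $E^\s\oplus E^\uu$. So the angle between $E^\s_{g'}(z')$ and the plane $(E^\s_g\oplus E^\uu_g)(z)$ is at least
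\[
 c\,|\kappa_{s_i}-\kappa'_{s_i}|-C(\rho+\theta^{N_1}\sigma).
\]
On the other hand, this angle is at most $C\rho$. This follows from the first step, because the curve $(D,\psi)$ is uniformly Lipschitz and $\dist(z,z')\le C\rho$. The lemma follows for $N_1$ and $N$ large.
\end{proof}

\subsection{End of the proof of Theorem~\ref{t.generic}}

Let $S_i$ be the set of parameters that agree, on the windows of $uw_i$, with some bad parameter having the fixed record. By Lemma~\ref{l.oneparam}, each section of $S_i$ in the direction $\kappa_{s_i}$ has probability at most $\frac12$. The sets $S_{i'}$ with $i'<i$ do not depend on this coordinate. By Fubini's theorem, $\bigcap_iS_i$ has probability at most $2^{-N^2}$. Summing over all records, the probability of being bad is at most $2^{O(N)-N^2}$. Together with Corollary~\ref{c.open}, this proves the theorem.\qed

\section{Central dimension of stationary measures}\label{s.entropy}

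Fix $f\in\cG$ and an ergodic stationary measure. Consider the associated two-sided ergodic process $(D_j,\omega_j)_{j\in\bZ}$. A disk with an infinite prehistory is a limit disk. We write $D_0=D(\pi,X)$, and $X_j$ for the coordinate of $D_j$. Since $D_0$ is the leaf through the point of $\Gamma$ coded by $\omega$, the variable $X$ is a H\"older function of $\omega$.

Logarithms are in base $2$. We denote by $H(\cdot\mid\cdot)$ and $I(\cdot\,;\cdot\mid\cdot)$ conditional entropy and mutual information. Let
\[
 h\eqdef H(\omega_0\mid\pi),\quad
 h_*\eqdef H(\omega_0\mid D_0),\quad
 \chi\eqdef\bE\log T'_{\pi,\omega_0}(X),\quad
 \alpha\eqdef\frac{h-h_*}{\chi}.
\]
Thus $h$ and $\chi$ are the entropy and the central exponent of the corresponding measure on $\Gamma$. For the word $w_n=\omega_0\ldots\omega_{n-1}$ we have $H(w_n\mid\pi)=nh$ and $H(w_n\mid D_0)=nh_*$. By \eqref{e.branch}, $h_*>0$. The goal of this section is the following.

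\begin{proposition}\label{p.alpha}
We have $\alpha=1$.
\end{proposition}

\subsection{Preliminaries on entropy}

Let $[X]_j$ be the dyadic interval of length $2^{-j}$ containing $X$, and let $m_\pi$ be the law of $X$ given $\pi$. For a measure $\nu$ on $\bR$, let $H_m(\nu)$ be its entropy with respect to the dyadic intervals of length $2^{-m}$. A \emph{component of level $j$} of $\nu$ is its normalized restriction to a dyadic interval of length $2^{-j}$, rescaled to $[0,1]$. The interval is always chosen at random according to $\nu$. Let $\nu_j$ be the component of $m_\pi$ on $[X]_j$.

\begin{theorem}[{\cite[Theorem 2.7]{Hoc}}]\label{t.hochman}
For every $\beta>0$ and $m_0\ge1$ there is $\delta>0$ such that the following holds for all large $m$. Let $\nu,\vartheta$ be probability measures on $[0,1]$ with $H_m(\nu*\vartheta)<H_m(\nu)+\delta m$. Then there are disjoint sets $I,J\subset\{1,\ldots,m\}$ with $\#(I\cup J)>(1-\beta)m$ such that:
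\begin{itemize}[leftmargin=0.8cm]
\item at each level in $I$, a component of $\nu$ has $H_{m_0}>(1-\beta)m_0$ with probability greater than $1-\beta$;
\item at each level in $J$, a component of $\vartheta$ has $H_{m_0}<\beta m_0$ with probability greater than $1-\beta$.
\end{itemize}
\end{theorem}

Item (b) below is a form of the Ledrappier--Young formula \cite{LY,FH}, and item (d) is the uniform entropy dimension of \cite{Hoc}.

\begin{lemma}\label{l.entropy}
$\,$
\begin{enumerate}[leftmargin=0.8cm]
\item[(a)] $I(X;w_n\mid\pi,[X]_{\lfloor\chi n\rfloor})=o(n)$.
\item[(b)] $-\frac1j\log m_\pi([X]_j)\to\alpha$ in $L^1$. In particular $\alpha\in[0,1]$.
\item[(c)] There is $C_0$ such that $H([X]_j\mid\omega_{-\ell}\ldots\omega_{-1})\le\alpha j+o(j)$ for $\ell\ge C_0j$.
\item[(d)] $\displaystyle\lim_{m\to\infty}\limsup_{J\to\infty}\frac1J\sum_{j<J}\bE\Big|\frac1mH_m(\nu_j)-\alpha\Big|=0$.
\end{enumerate}
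\end{lemma}

\begin{proof}
(a) Fix $\delta>0$. With probability tending to one, $T'_{\pi,w_j}(X)\le2^{(\chi+\delta)n}$ for all $j\le n$. Along such a word, any disk $D(\pi,X')$ with $|X'-X|\le2^{-(\chi+2\delta)n}$ stays $C2^{-\delta n}$-close to the disks $D_j$. As the $p_a$ are Lipschitz, the laws of $w_n$ given $D_0$ and given $(\pi,[X]_{\lceil(\chi+2\delta)n\rceil})$ have mean total variation distance $o(1)$. Hence their entropies differ by $o(n)$. Passing to the level $\lfloor\chi n\rfloor$ costs at most $2\delta n+O(1)$.

(b) Let $j=\lfloor\chi n\rfloor$, and let $\iota(\cdot\mid\cdot)$ denote minus the logarithm of conditional probability. Then
\[
 \iota([X]_j\mid\pi)=\iota(w_n\mid\pi)+\iota([X]_j\mid\pi,w_n)-\iota(w_n\mid\pi,[X]_j).
\]
Divided by $n$, the first term on the right tends to $h$ in $L^1$, by the ergodic theorem. The second is nonnegative with mean $o(n)$, since $(\pi,w_n)$ confines $X$ to an interval of length $C/T'_{\pi,w_n}(X)$. The difference $\iota(w_n\mid\pi,[X]_j)-\iota(w_n\mid D_0)$ has mean $o(n)$ by (a). Being the logarithm of a likelihood ratio, its negative part has bounded mean. Finally $\frac1n\iota(w_n\mid D_0)\to h_*$ in $L^1$.

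(c) Let $v$ be the last $\ell$ symbols and $v'$ the next $C_0j$ symbols. For $C_0$ large, they determine $[X]_j$ up to boundedly many choices. So
\[
 I([X]_j;\pi\mid v)\le I(v';\pi\mid v)+O(1)\le C_0j\,\big(H(\omega_0\mid v)-h\big)+O(1)=o(j).
\]
Now use (b).

(d) Let $n(j)$ be the first $n$ with $\sup T'_{\pi,w_n}\ge2^j$, and let $w=w_{n(j)}$. Given $(\pi,w)$, the variable $X_{n(j)}$ has law $m_{\pi w}$, and $[X]_j$ takes boundedly many values. Thus, outside an event of probability $C2^{-a}$,
\begin{align*}
 \iota([X]_{j+m}\mid\pi,[X]_j)
 &\ge\iota([X]_{j+m}\mid\pi,[X]_j,w)-a\\
 &\ge\iota([X]_{j+m}\mid\pi,w)-2a\\
 &\ge-\log m_{\pi w}\big(B(X_{n(j)},C2^{-m})\big)-2a.
\end{align*}
Item (b) holds equally for the balls $B(X,C2^{-m})$. Also $n(j)\le C(j+1)$, and each value of $n(j)$ is taken boundedly many times. Fix $\delta>0$ and take $a=\sqrt m$. By stationarity, the left-hand side is at least $(\alpha-\delta)m$ with a probability whose average over $j<J$ tends to one as $m\to\infty$, uniformly in $J$.

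The left-hand side is nonnegative, and by (b) its mean, averaged over $j<J$, tends to $\alpha m$ as $J\to\infty$. Hence, divided by $m$, it is close to $\alpha$ in $L^1$ on average. Its conditional expectation given $(\pi,[X]_j)$ is $H_m(\nu_j)$, which proves (d).
\end{proof}

\subsection{Loss of memory when $\alpha<1$}

Write $u=\omega_0\ldots\omega_{n-1}$ and $v=\omega_n\ldots\omega_{n+\ell-1}$. Given $D_0$ and $v$, the coordinate $X_{n+\ell}$ is a function of the unknown word $u$. The next lemma says that it carries almost no information.

\begin{lemma}\label{l.forget}
Assume $\alpha<1$. Let $\ell/n$ and $q/n$ converge to positive limits, with $\ell\ge C_0q$. Then
\[
 H([X_{n+\ell}]_q\mid D_0,v)=o(n).
\]
\end{lemma}

\begin{proof}
\emph{Linearization.} Let $w=uv$ and $S=\log\sup T'_{\pi,w}$. By the ergodic theorem there are integers $i_0=\chi(n+\ell)+o(n)$ and numbers $\delta_n\to0$ such that the event
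\[
 E=\{\sqrt n\le i_0-S\le\delta_nn\}
\]
has probability tending to one. On $E$, the map $T_{\pi,w}$ is defined on $[X]_{i_0}$, with derivative $\bar\lambda(1+o(1))$ there. Here $\bar\lambda$ is a power of $1+\frac1n$ determined by $(\pi,w,[X]_{i_0})$. On $E$ put $\Phi=T_{\pi,w}/\bar\lambda$. Off $E$ put $\Phi=\mathrm{id}$ and $\bar\lambda=0$. In all cases $\Phi'=1+o(1)$ on $[X]_{i_0}$, and $H(\bar\lambda)=O(\log n)$. Let
\[
 Y\eqdef\Phi(X),\qquad\cF\eqdef(\pi,[X]_{i_0},v,\bar\lambda).
\]
On $E$, the level $i_0+q$ for $Y$ corresponds to a level between $q$ and $q+o(n)$ for $X_{n+\ell}$. So Lemma~\ref{l.entropy}(c) gives
\begin{equation}\label{e.upper}
 H([Y]_{i_0+q}\mid[Y]_{i_0},\cF)\le\alpha q+o(n).
\end{equation}
As $H([Y]_{i_0}\mid\cF)=o(n)$, we also have
\begin{equation}\label{e.goal}
 H([X_{n+\ell}]_q\mid D_0,v)\le H([Y]_{i_0+q}\mid[Y]_{i_0},X,\cF)+o(n).
\end{equation}

\smallskip\noindent\emph{Convolutions.} Fix a large $m$. Below, $\operatorname{Av}$ is the average over $i_0\le i<i_0+q$. The terms $O(1)$ are absolute, and the terms $o(1)$ tend to zero as $n\to\infty$ with $m$ fixed.

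Let $x_i$ be the left endpoint of $[X]_i$ and put
\[
 Z_i\eqdef\Phi(x_i),\qquad\cH_i\eqdef(\cF,[X]_i,[Z_i]_i).
\]
Let $\vartheta_i$ be the law of $Z_i$ given $\cH_i$, rescaled from $[Z_i]_i$ to $[0,1]$. For large $n$,
\begin{equation}\label{e.linear}
 |Y-Z_i-(X-x_i)|\le2^{-i-m}.
\end{equation}
By the chain rule and Lemma~\ref{l.entropy}(a),
\[
 \operatorname{Av}I([X]_{i+m};w\mid\pi,[X]_i)\le\frac mq\,I(X;w\mid\pi,[X]_{i_0})=o(1).
\]
Both $Z_i$ and $\cH_i$ are functions of $(\pi,[X]_i,w)$, and $\cH_i$ determines $(\pi,[X]_i)$. By Pinsker's inequality, given $\cH_i$, the joint law of $[X]_{i+m}$ and $[Z_i]_{i+m}$ is, after rescaling and on average, $o(1)$-close in total variation to the discretization of $\nu_i\times\vartheta_i$. By \eqref{e.linear}, $\cH_i$ determines $[Y]_i$ up to boundedly many choices. Therefore
\begin{align*}
 \operatorname{Av}\bE H_m(\nu_i*\vartheta_i)
 &\le\operatorname{Av}H([Y]_{i+m}\mid\cH_i)+O(1)\\
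 &\le\operatorname{Av}H([Y]_{i+m}\mid[Y]_i,\cF)+O(1)\le\alpha m+O(1),
\end{align*}
where the last step is \eqref{e.upper} and the chain rule.

By Lemma~\ref{l.entropy}(b), $\operatorname{Av}\bE H_m(\nu_i)=\alpha m+o(1)$. A convolution decreases $H_m$ by at most $O(1)$. Markov's inequality now gives, for every $\delta>0$,
\begin{equation}\label{e.nogrowth}
 \operatorname{Av}\bP\{H_m(\nu_i*\vartheta_i)\ge H_m(\nu_i)+\delta m\}\le\frac{C}{\delta m}.
\end{equation}

\smallskip\noindent\emph{The inverse theorem.} Fix $\beta\in(0,\frac{1-\alpha}2)$. Components of $\nu_i$ are components of $m_\pi$, and the levels $i_0,\ldots,i_0+q$ are a positive proportion of $0,\ldots,i_0+q$. By Lemma~\ref{l.entropy}(d), we can choose $m_0$, independent of $m$, so that components at these levels have $H_{m_0}>(1-\beta)m_0$ with average probability less than $\beta$.

Take $\delta$ from Theorem~\ref{t.hochman}, and then $m$ large. By \eqref{e.nogrowth}, the theorem applies to $(\nu_i,\vartheta_i)$ with average probability at least $1-\beta$. By the choice of $m_0$, the mean size of the set $I$ is at most $2\beta m$. The entropy $H_m(\vartheta_i)$ is, up to $O(m_0)$, the sum over the levels of the mean value of $H_{m_0}/m_0$ on its components. Hence
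\[
 \operatorname{Av}\bE H_m(\vartheta_i)\le C\beta m.
\]
Finally, \eqref{e.linear} gives
\[
 H([Y]_{i+m}\mid[Y]_i,X,\cF)\le H([Z_i]_{i+m}\mid[Z_i]_i,X,\cF)+O(1)\le\bE H_m(\vartheta_i)+O(1).
\]
Averaging over $i$, we see that the right-hand side of \eqref{e.goal} is at most $C\beta q+o(n)$. As $\beta$ is arbitrary, the lemma follows.
\end{proof}

\subsection{End of the proof of Proposition~\ref{p.alpha}}

Let $V=\omega_n\ldots\omega_{n+Kn-1}$, with $K$ from Proposition~\ref{p.separation}. There are at most $2^n$ words $u'\ne u$ admissible for $D_0$. For each one, the probability that $u'V$ is admissible is at most $4^{-n}$. So $(D_0,V)$ determines $u$ with probability at least $1-2^{-n}$, and
\begin{equation}\label{e.remember}
 I(u;V\mid D_0)=nh_*-o(n).
\end{equation}

Suppose that $\alpha<1$, and fix $\gamma\in(0,h_*)$. The first $\lfloor\gamma n\rfloor$ symbols of $V$ contribute at most $\gamma n$ to \eqref{e.remember}. Cut the rest of $V$ into boundedly many blocks $v'$, of lengths asymptotic to $\gamma'n$. Let $q=\lceil C_1\gamma'n\rceil$, where $C_1$ is large and $\gamma'\ll\gamma/C_1$. For a given block, let $v$ be the part of $V$ that precedes it, and $\ell$ its length.

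The pair $(v,[X_{n+\ell}]_q)$ determines $D_{n+\ell}$ up to distance $C(\theta^\ell+2^{-q})$. In $|v'|$ steps this distance grows by at most $C^{|v'|}$, so it stays exponentially small. Thus this pair determines the law of $v'$ up to $o(1)$ in total variation. By Lemma~\ref{l.forget},
\[
 I(u;v'\mid D_0,v)\le H([X_{n+\ell}]_q\mid D_0,v)+o(n)=o(n).
\]
Summing over the blocks gives $I(u;V\mid D_0)\le\gamma n+o(n)$, which contradicts \eqref{e.remember}.\qed

\section{Uniqueness of the stationary measure}\label{s.unique}

We compare stationary measures with the walk started from Lebesgue measure. For a past $\pi$ and a set $J\subset I_\pi$ of disks of height greater than $\varepsilon$, define a measure on futures by
\[
 Q_{\pi,J}\eqdef\int_J\bP_{D(\pi,X)}\,dX.
\]
We write $Q_\pi$ when $J$ is the set of all such disks.

\subsection{Absolute continuity}

Let $w$ be an admissible word of length $n$ for $D=D(\pi,X)$. Put
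\[
 \rho_n\eqdef\min_{0\le j\le n}\,(\eta(D_j)-\varepsilon)\,\theta^{-(n-j)/2}.
\]
For $j\ge1$, the number $\eta(D_j)-\varepsilon$ is comparable to the probability of the step that leads to $D_j$. Hence
\begin{equation}\label{e.tail}
 \bP_D\{\eta(D_j)-\varepsilon\le\delta\}\le C\delta.
\end{equation}
If $|X'_n-X_n|\le c\rho_n$, then the corresponding disks on the same unstable manifold satisfy $\dist(D_j,D'_j)\le Cc\,(\eta(D_j)-\varepsilon)\theta^{(n-j)/2}$. For $c$ small this gives $p_w(D')\ge p_w(D)/2$. By bounded distortion, for every Borel set $S$ of futures,
\begin{equation}\label{e.lower}
 Q_\pi(wS)\ge\frac{c\,p_w(D)}{T'_{\pi,w}(X)}\,Q_{\pi w,J}(S),\qquad J=(X_n-c\rho_n,X_n+c\rho_n).
\end{equation}

\begin{lemma}\label{l.ac}
For an ergodic stationary measure, the law of the future given $\pi$ is absolutely continuous with respect to $Q_\pi$, for almost every $\pi$.
\end{lemma}

\begin{proof}
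By stationarity, \eqref{e.tail} holds also for $j=0$. So $\bE(-\log\rho_n)$ is bounded above. Apply \eqref{e.lower} with $S$ the set of all futures, and use Proposition~\ref{p.alpha}:
\[
 \bE\log\frac{\bP(w_n\mid\pi)}{Q_\pi[w_n]}\le-nh+nh_*+n\chi+C=C.
\]
So the densities on the partitions into cylinders form a martingale bounded in $L\log L$, which is therefore uniformly integrable.
\end{proof}

\subsection{A zero-one law}

Let $G$ be a Borel set of futures equal to its preimage under the shift. Let $J\subset I_\pi$ be an open interval of disks of height greater than $\varepsilon$. We call $(\pi,J)$ \emph{$G$-full} if there are pasts $\pi_i\to\pi$ such that $Q_{\pi_i,J'}(G^c)\to0$ for every compact $J'\subset J$. This property passes to subintervals, and to the image under a word that is admissible on all of $J$.

\begin{lemma}\label{l.full}
If $Q_\pi(G)>0$ for some $\pi$, then there is a $G$-full pair.
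\end{lemma}

\begin{proof}
Consider the measure $dX\,\bP_{D(\pi,X)}(d\omega)$. By martingale convergence, $Q_\pi(G^c\mid w_n)\to0$ almost everywhere on $G$. By \eqref{e.tail}, the set where $\rho_n<\delta$ has measure at most $C\delta+o(1)$. The set where $p_{w_n}(D)<\delta\,T'_{\pi,w_n}(X)\,Q_\pi[w_n]$ has measure at most $2\delta$, since the image of each $T_{\pi,w}$ has length at most $2$.

Fix $\delta$ small. For each large $n$, choose $(X,w_n)$ outside these two sets, in such a way that $Q_\pi(G^c\mid w_n)\to0$. By \eqref{e.lower} we get intervals $J_n$ of length $c\delta$, with heights at least $\varepsilon+\delta/2$, such that $Q_{\pi w_n,J_n}(G^c)\to0$. Now pass to a convergent subsequence.
\end{proof}

\begin{lemma}\label{l.connect}
Assume that there are a $G$-full pair and a $G'$-full pair. For every $i$ there are a $G$-full pair $(\pi,J)$ and a $G'$-full pair $(\pi',J)$ such that $\pi,\pi'$ share their last $i$ symbols and the length of $J$ does not depend on $i$.
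\end{lemma}

\begin{proof}
Start with a full pair. By Lemma~\ref{l.height}, we may assume that it contains a central disk. Follow this disk along a word of central disks, together with a small interval to its left. The interval grows until, for the first time, it contains a disk of height $2\varepsilon$. That disk lies to the left of a central disk and $\varepsilon\ll\varepsilon_0$, so it is near $W^\s_\loc(P_0)$. We obtain a full interval that joins a disk $C\varepsilon$-close to $W^\s_\loc(P_0)$ to a central disk.

Now apply $f_0$ a number $j$ of times, each time keeping only the part to the left of the first central disk. These steps are admissible by Lemma~\ref{l.height}. The result is a full pair whose past ends with $j$ zeros and whose interval joins a disk $C^{j+1}\varepsilon$-close to $W^\s_\loc(P_0)$ to a central disk.

Hence there are an interval $J_*$ and $\varepsilon_2\in(0,\varepsilon_0)$, independent of $j$ and $\varepsilon$, with the following property. If $j$ is large and then $\varepsilon$ is small, the intervals obtained for $G$ and for $G'$ both contain $J_*$, and the heights on $J_*$ are at least $\varepsilon_2$. We take $j$ large enough for Remark~\ref{r.standard}(4) to apply with $\delta=\varepsilon_2$. This is the requirement on $\varepsilon$, and it is uniform on $\cU$.

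Finally, follow the midpoint of $J_*$ along a long word with heights at least $\varepsilon_2$. By Remark~\ref{r.standard}(4), an interval of fixed length around its image pulls back into $J_*$, admissibly, over both pasts.
\end{proof}

\subsection{End of the proof of Theorem~\ref{t.rigid}}

Stationary measures exist because the chain is Feller. Each one is determined by the law of $\omega$. Suppose that there are two different ergodic ones, and let $G,G'$ be their disjoint sets of generic futures. By Lemmas~\ref{l.ac}, \ref{l.full}, and~\ref{l.connect}, there are pasts $\pi,\pi'$ sharing an arbitrarily large number $i$ of symbols, and an interval $J$ of fixed length, such that
\[
 Q_{\pi,J}(G^c)\quad\text{and}\quad Q_{\pi',J}(G)\quad\text{are arbitrarily small.}
\]

Let $J_0$ be the middle half of $J$. Call a pair $(X,w)$ with $X\in J_0$ \emph{good} if $\eta(D_j)-\varepsilon\ge\theta^{(i+j)/2}$ for $1\le j\le|w|$. By \eqref{e.tail}, for each length of $w$ the other pairs have total mass at most $C\theta^{i/2}$. For a good pair, the disk $D'$ given by Remark~\ref{r.standard}(4) satisfies $X'\in J$ and $p_w(D')\ge p_w(D)/2$. Changing variables, we obtain
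\[
 Q_{\pi,J_0}(S)\le4\,Q_{\pi',J}(S)+C\theta^{i/2}
\]
for every finite union $S$ of cylinders, and hence for every Borel set. For $S=G$, the left-hand side is close to $|J_0|$ and the right-hand side is close to zero. This contradiction proves the theorem.\qed

\section{Robust cycles of measures}\label{s.cycles}

Following \cite{BDG}, a heterodimensional cycle between $\mu^-$ and $\mu^+$ is \emph{rich} if:
\begin{enumerate}[leftmargin=0.8cm]
\item the supports are hyperbolic sets and the central exponents satisfy $\chi^\c(\mu^-)<0<\chi^\c(\mu^+)$;
\item the supports lie in a set $\Lambda$ with a partially hyperbolic splitting $E^\ss\oplus E^\c\oplus E^\uu$, where $\dim E^\c=1$;
\item for all $x\in\supp\mu^+$ and $y\in\supp\mu^-$, both $W^\uu(x)\pitchfork W^\s(y)$ and $W^\u(x)\pitchfork W^\ss(y)$ meet $\Lambda$;
\item $W^\s(x^+)\cap W^\u(x^-)\cap\Lambda\ne\emptyset$ for some $\mu^\pm$-generic points $x^\pm\in\Lambda$.
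\end{enumerate}
By the first main theorem of \cite{BDG}, every measure in $[\mu^-,\mu^+]$ is then a weak$\ast$ limit of periodic measures. The first three conditions concern only the supports, which leads to the following $C^1$-open condition.

\begin{definition}\label{d.ph}
A blender cycle is \emph{partially hyperbolic} if there is an open set $U$ such that:
\begin{itemize}[leftmargin=0.8cm]
\item $U$ contains $\Lambda^-$, the forward orbit of $W^\s_\loc(\Gamma)$, and the backward orbit of a disk of $\cD$ lying in an unstable manifold of $\Lambda^-$;
\item the maximal invariant set $\Lambda$ of $\overline U$ has a splitting as in (2);
\item for all $x\in\Gamma$ and $y\in\Lambda^-$, both intersections in (3) contain points with orbit in $U$.
\end{itemize}
\end{definition}

\begin{proof}[Proof of Theorem~\ref{t.B}]
The generic points of an ergodic measure on a basic set are dense in that set. So a transverse intersection between $W^\u(\Gamma_f)$ and $W^\s(\Lambda^-)$ gives one between invariant manifolds of generic points of $\mu_f$ and $\nu$.

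By hypothesis, an unstable manifold of $\Lambda^-$ contains a disk of $\cD$. Passing to a child, we may assume that this disk is tangent to the interior of the cone field. Then nearby unstable manifolds also contain disks of $\cD$. In particular this holds for $W^\u(x^-)$, for some $\nu$-generic point $x^-\in\Lambda^-$. By Theorem~\ref{t.A}, this disk meets $W^\s_\loc(x^+)$ for a $\mu_f$-generic point $x^+$. This gives the cycle. In the partially hyperbolic case the orbit of the intersection point lies in $U$, which is condition (4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.C}]
We use the construction of robust cycles in \cite{BD08} (see also \cite[Section~5]{BD12}). It shows that a diffeomorphism with a co-index one cycle is $C^1$-approximated by one with a saddle-node having a strong homoclinic intersection. Unfolding the saddle-node produces an affine blender-horseshoe for the return map to a cube, with central multipliers as close to $1$ as we wish, which forms a blender cycle with a saddle.

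When the multipliers are close to $1$, both symbols are available except near the two ends of the superposition region. Disks leave these ends in small steps, so the blender is branching. Both branching and the blender cycle are $C^1$-open, so we may assume that the diffeomorphism is $C^\infty$. Now perturb it into $\cG$, and apply Theorem~\ref{t.B} to the periodic measure of the saddle.
\end{proof}

In a global setting, one measure is in a cycle with all the measures of the other index, whether or not their supports are hyperbolic.

\begin{corollary}
Let $f\in\cG$ be partially hyperbolic on $M$, with minimal strong unstable foliation. Then every strong unstable leaf meets the stable manifold of a $\mu_f$-generic point. Moreover, $\mu_f$ is related by a heterodimensional cycle to every ergodic measure with negative central exponent.
\end{corollary}

\begin{proof}
A dense strong unstable leaf accumulates on a limit disk, so it contains a disk of $\cD$ and Theorem~\ref{t.A} applies. It also crosses every two-dimensional Pesin stable manifold. These two facts give the two intersections of the cycle.
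\end{proof}

\section{Examples}\label{s.examples}

Consider the affine blender-horseshoe given, on a suitable box, by the two branches
\[
 (x,t,y)\mapsto(\lambda_\s x+x_a,\ \lambda_\c t-a+\beta ax,\ \lambda_\u y+y_a),\qquad a=0,1,
\]
where $0<\lambda_\s<\frac12$, $1<\lambda_\c<2<\lambda_\u$, and $\beta$ is small. For $\beta=0$ it is a step skew product. A vertical disk is then in $\cD$ when $0<t<1/(\lambda_\c-1)$, and its points in $W^\s_\loc(\Gamma)$ correspond to the expansions
\[
 t=\sum_{j\ge0}\omega_j\lambda_\c^{-j-1}.
\]
Both children are in $\cD$ when $1/\lambda_\c<t<1/(\lambda_\c^2-\lambda_\c)$. If $\lambda_\c$ is less than the golden ratio, no orbit can jump over this interval, and the blender is branching (compare \cite{EJK}).

\subsection{Branching cannot be dropped}

Let $\beta=0$ and let $\lambda_\c$ be greater than the golden ratio. Then $t=1/(\lambda_\c^2-1)$ has only one expansion, namely $0101\ldots$. A measure as in Theorem~\ref{t.A}(2) would have to be the corresponding periodic measure. Only $2^{o(n)}$ words of length $n$ are nearly generic for a measure of zero entropy. So the values of $t$ with a generic expansion have zero Lebesgue measure, and no such measure exists.

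\subsection{Non-integrability cannot be dropped}

\begin{proposition}
Let $\beta=0$ and let $\lambda_\c\approx1.32$ be the real root of $\lambda^3=\lambda+1$. This blender is branching. For a residual set of values of $t$, the vertical disks at level $t$ contain no point of $W^\s_\loc(\Gamma)$ whose forward Birkhoff averages converge.
\end{proposition}

\begin{proof}
As $\lambda_\c$ is a Pisot number, $\dist(\lambda_\c^j,\bZ)$ decays exponentially as $j\to\pm\infty$. Hence
\[
 \omega\mapsto\sum_{j\in\bZ}\omega_j\lambda_\c^{-j-1}\bmod1
\]
is a continuous function on $\{0,1\}^\bZ$. Along the orbit of an expansion of $t$, completed by zeros in the past, it takes the values $\lambda_\c^nt\bmod1$. So, if the Birkhoff averages of some expansion converge, then this sequence has a limit distribution.

The sequence tends to $0$ for the dense set of $t\in\bZ[\lambda_\c]$. It is equidistributed for Lebesgue almost every $t$, by Weyl's theorem. By Baire's theorem, it has no limit distribution for a residual set of $t$.
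\end{proof}

Suppose that this blender forms a blender cycle with a saddle whose unstable manifold meets $W^\s(\Gamma)$ only along the orbits of the points of $W^\s_\loc(\Gamma)$ in one such disk. Then the two sets form a robust cycle that carries no cycle of ergodic measures. So a positive answer to \cite[Question~2]{BDG} cannot hold for every diffeomorphism of the open set.

\subsection{An explicit non-integrable blender}

Let $\lambda_\c$ be less than the golden ratio, let $\beta\ne0$ be small, and assume that $\lambda_\s\lambda_\u\ne\lambda_\c$. By \eqref{e.recursion},
\[
 b=-\frac{\beta}{\lambda_\c}\sum_{j\ge0}\omega_j\Big(\frac{\lambda_\s}{\lambda_\c}\Big)^j.
\]
Hence on each limit disk $|b(z)-b(z')|$ is comparable to $|y-y'|^\gamma$, where $\gamma=\log(\lambda_\c/\lambda_\s)/\log\lambda_\u$. Here $\gamma\ne1$, and $\gamma<k$ by \eqref{e.k}.

Suppose that $(D,\psi)$ is integrable. As $\psi$ is Lipschitz and $\Gamma_D$ has no isolated points, $\gamma>1$. Then $\psi'$ vanishes on $\Gamma_D$, and so do all the derivatives of $\psi$ of positive order less than $k$. This gives $\gamma\ge k$, a contradiction. Thus the blender is non-integrable. In particular, when $\lambda_\s\lambda_\u\ne\lambda_\c$, an arbitrarily small shear of one leg turns the previous example into one that satisfies the conclusion of Theorem~\ref{t.A} robustly.

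\end{document}
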